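\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\centerline{Proof:}\noindent}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cN}{{\cal N}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bs}{{\bf s}}

\begin{document}

\title{The twistor frame of Lie sphere geometry in the large: flexible closed surfaces and commuting Schr\"odinger operators with magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We apply the twistor construction of Lie sphere geometry to closed surfaces. A closed analytic non-canal surface with finitely many umbilics is shown to admit at most a 1-parameter family of closed Lie deformations, although locally there may be three parameters. The bound is attained in every genus $g\ge1$ by embedded analytic surfaces. For $g\ge 2$ they are built from eigenfunctions of a Dirac monopole of fractional charge.
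\end{abstract}

\section{Introduction}

Let $x,y$ be curvature line coordinates on a surface $M$ in $S^3=E^3\cup\{\infty\}$. Ferapontov \cite{F} described such a surface, up to Lie sphere transformations, by a ${\bf C}^4$-valued solution of the system
\begin{equation}
\psi_{xx}=-ip\,\psi_y+\tfrac12(V+ip_y)\psi,\qquad
\psi_{yy}=iq\,\psi_x+\tfrac12(W-iq_x)\psi,
\label{sys}
\end{equation}
whose real potentials obey
\begin{equation}
\begin{array}{c}
p_{yyy}+q_{xxx}=2Wp_y+pW_y+2Vq_x+qV_x,\\[1mm]
W_x=2qp_y+pq_y,\qquad V_y=2pq_x+qp_x .
\end{array}
\label{GC}
\end{equation}
The solution is normalized by $\det(\psi,\psi_x,\psi_y,\psi_{xy})=1$ and
\begin{equation}
(\psi_x,\psi_y)=1,\qquad(\psi,\psi_{xy})=-1,\qquad(\psi_{xy},\psi_{xy})=-pq,
\label{norm}
\end{equation}
where $(\ ,\ )$ is a Hermitian form of signature $(2,2)$ and the remaining products of these four vectors vanish. The construction is local, and treats the cases $pq\ne0$ and $q\equiv0$ separately. Surfaces with $pq\equiv0$ are canal surfaces.

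A Lie deformation changes $V,W$ and keeps $p,q$. It is therefore given by a form $Q=X\,dx^2+Y\,dy^2$, with $X,Y$ the increments of $V,W$, such that
\begin{equation}
X_y=Y_x=0,\qquad qX_x+2q_xX+pY_y+2p_yY=0 .
\label{lin}
\end{equation}
The local theory of these deformations goes back to Blaschke \cite{B}. Musso and Nicolodi \cite{MN} identified them with second order deformations in the sense of Cartan and showed that for $pq\neq0$ they depend on at most three parameters. A gauge-theoretic account is given by Pember \cite{P1,P2}; see also \cite{CPS}. For two classes of surfaces with three parameters, it was found in \cite{F} that (\ref{sys}) is the joint eigenvalue problem for two commuting magnetic Schr\"odinger operators.

If $M$ is closed, a deformed surface will in general have monodromy. We ask how many deformations close up again. The main results of this paper are the following.

\medskip
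\noindent (a) A closed analytic non-canal surface with finitely many umbilics has no 2-parameter family of closed Lie deformations (Theorem \ref{upper}).

\noindent (b) For every $g\ge1$ there is such a surface of genus $g$, embedded in $E^3$, with a nontrivial 1-parameter family of Lie deformations through embedded analytic surfaces (Theorem \ref{exist}).
\medskip

Thus in this class the maximal number of parameters is exactly one in each positive genus. We are not aware of an earlier bound of type (a), or of an earlier closed non-canal surface shown to be flexible. By contrast, a closed surface in $E^3$ is determined by its metric and a nonconstant mean curvature up to at most two possibilities \cite{LT}. We do not decide whether the bound is attained in genus zero, or whether it survives in the presence of curves of umbilics.

Section 2 frees the construction from assumptions on $p,q$ and attaches commuting operators to any two deformations. Sections 3 and 4 prove (a) and (b). Two computations needed for (b) are placed in the appendices.

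\section{The twistor frame and Lie deformations}

Let $\cN\subset{\bf CP}^3$ be the quadric $(\psi,\psi)=0$. In Lie's line--sphere correspondence, complex lines in $\cN$ are the oriented spheres of $S^3$, and their Pl\"ucker coordinates are the null vectors of a real form ${\bf R}^{4,2}\subset\Lambda^2{\bf C}^4$. Points of $\cN$ are contact elements, the contact form is $i(\psi,d\psi)$, and $PSU(2,2)$ is the identity component of the Lie sphere group. A cooriented surface in $S^3$ thus gives a Legendre immersion $f=[\psi]:M\to\cN$ (compare \cite[Remark 2]{F}).

For such an immersion the form $(\psi_j,\psi_k)=-(\psi,\psi_{jk})$ is real and symmetric. Its null directions are the principal directions. It vanishes at the umbilics and is Lorentzian on their complement $M^\circ$.

\begin{theorem}
Let $f$ be a Legendre immersion of an oriented surface. Near each point of $M^\circ$ there are positively oriented curvature line coordinates and a normalized lift $\psi$ satisfying (\ref{sys}). For given coordinates, $\psi$ is unique up to a fourth root of unity. Conversely, every solution of (\ref{GC}) arises locally in this way. No condition on the zeros of $p,q$ is needed.
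\end{theorem}

\proof Take positively oriented null coordinates. Replacing $(x,y)$ by $(y,-x)$ if necessary, we have $(\psi_x,\psi_y)>0$. The Gram determinant of $\psi,\psi_x,\psi_y,\psi_{xy}$ is $(\psi_x,\psi_y)^4$. So a rescaling, unique up to a fourth root of unity, makes both $(\psi_x,\psi_y)$ and the determinant of these vectors equal to 1.

The vectors $\psi_{xx},\psi_{yy}$ lie in $\psi^\perp=\langle\psi,\psi_x,\psi_y\rangle$, and constancy of the determinant gives $\psi_{xx}=\beta\psi_y+\gamma\psi$, $\psi_{yy}=\beta'\psi_x+\gamma'\psi$. Differentiating the products of $\psi_x,\psi_y$ we get $\beta=-ip$, $\beta'=iq$ with $p,q$ real, and $(\psi_x,\psi_{xy})=(\psi_y,\psi_{xy})=0$. Differentiating the last two relations gives $\gamma-\bar\gamma=ip_y$, $\gamma'-\bar\gamma'=-iq_x$ and $(\psi_{xy},\psi_{xy})=-pq$. Conversely, (\ref{GC}) makes (\ref{sys}) compatible, and (\ref{sys}) preserves the normalization. \qed

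In particular, the orientation distinguishes globally the $x$-lines ($y={\rm const}$) from the $y$-lines. The curvature spheres $\cU=i\,\psi\wedge\psi_x$ and $\cV=\psi\wedge\psi_y$ satisfy
$$
\cU_x=p\cV,\qquad \cV_y=q\,\cU .
$$
The algebraic table of products in \cite[section 2]{F} applies to the null tetrad $\psi,\psi_x,\psi_y,\psi_{xy}-\frac12pq\psi$. It shows that $\cU,\cV$ span a null plane in ${\bf R}^{4,2}$, and that $\cU_y,\cV_x$ are orthonormal and orthogonal to this plane. Hence $\cU,\cU_y,\cU_{yy}$ and $\cV,\cV_x,\cV_{xx}$ span complementary orthogonal subspaces.

Write (\ref{sys}) as $L_1\psi=L_2\psi=0$, where $L_1=\partial_x^2+\dots$ and $L_2=\partial_y^2+\dots$. For two forms $Q,\tilde Q$ put
$$
S_Q=YL_1-XL_2,\qquad \Delta=\Delta(Q,\tilde Q)=X\tilde Y-Y\tilde X .
$$
The commuting pairs of \cite{F} are instances of the following fact.

\begin{theorem}
For real functions $X,Y$, the operator $S_Q$ is formally symmetric in $L^2(dx\,dy)$ if and only if (\ref{lin}) holds. If $Q,\tilde Q$ satisfy (\ref{lin}) and $\Delta\ne0$, then $H=\Delta^{-1}S_Q$ and $F=\Delta^{-1}S_{\tilde Q}$ commute, and the system (\ref{sys}) deformed by $\lambda Q+\mu\tilde Q$ reads $2H\psi=-\mu\psi$, $2F\psi=\lambda\psi$.
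\end{theorem}

\proof Up to a real potential,
$$
S_Q=Y\partial_x^2-X\partial_y^2+i(qX\partial_x+pY\partial_y)-\tfrac i2(q_xX+p_yY).
$$
This is symmetric exactly when $X_y=Y_x=0$ and $(qX)_x+(pY)_y=-q_xX-p_yY$, which is (\ref{lin}). The deformed system is $2L_1\psi=(\lambda X+\mu\tilde X)\psi$, $2L_2\psi=(\lambda Y+\mu\tilde Y)\psi$, and it has the stated form.

By induction on the order, any differential operator is a sum $\sum R_{jk}H^jF^k$, where each $R_{jk}$ is a combination of $1,\partial_x,\partial_y,\partial_x\partial_y$. The commutator $[H,F]$ kills all joint eigenfunctions. Their eigenvalues, and the values of $\psi,\psi_x,\psi_y,\psi_{xy}$ at a point, are arbitrary. So all its $R_{jk}$ vanish. \qed

Now let $M$ be connected, with finitely many umbilics. We use the definition of \cite{MN,P2}, which makes sense at umbilics too. A Legendre immersion $\tilde f:M\to\cN$ is a {\it Lie deformation} of $f$ if there is a smooth map $B:M\to PSU(2,2)$ such that $B(m)f$ and $\tilde f$ agree to second order at $m$, for every $m\in M$. Deformations differing by a constant Lie sphere transformation are identified.

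Put $\eta=B^{-1}dB$. The contact conditions are $\eta\psi=\alpha\psi$ and $\eta\psi_j\equiv\alpha\psi_j \pmod\psi$ for some 1-form $\alpha$. Since $\eta$ is skew-Hermitian and traceless, $\alpha=0$. Hence on $M^\circ$ the lift $\tilde\psi=B\psi$ is normalized and has the same $p,q$, so it defines a solution $Q$ of (\ref{lin}).

Let $ab^*$ denote the operator $w\mapsto(w,b)a$, and let $\Pi=\psi\psi^*$. If $B_0$ takes $\psi,\psi_x,\psi_y,\psi_{xy}$ to $\tilde\psi,\tilde\psi_x,\tilde\psi_y,\tilde\psi_{xy}$, then $B=B_0(1+i\rho\Pi)$ with $\rho$ real. Subtracting the equations of the two frames, we find that $B_0^{-1}dB_0$ equals
$$
\eta_Q=\tfrac12\left[X(\psi\psi_y^*-\psi_y\psi^*)+ipY\Pi\right]dx
+\tfrac12\left[Y(\psi\psi_x^*-\psi_x\psi^*)-iqX\Pi\right]dy .
$$
The products of $\Pi$ with $\Pi$, $d\Pi$ and $\eta_Q$ vanish in either order. Therefore $\eta$ is the form $\hat\eta_Q=\eta_Q+i\,d(\rho\Pi)$, and for any two forms of this kind (\ref{norm}) gives
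\begin{equation}
\hat\eta_Q\wedge\hat\eta_{\tilde Q}=\eta_Q\wedge\eta_{\tilde Q}=-\tfrac14\,\Delta(Q,\tilde Q)\,\Pi\,dx\wedge dy .
\label{wedge}
\end{equation}
The product here is that of $4\times4$ matrices, not the Lie bracket. By the Maurer--Cartan equation $\hat\eta_Q$ is closed; it is the gauge potential of \cite{P1}.

Let $\cD$ be the vector space of solutions $Q$ of (\ref{lin}) on $M^\circ$ for which some $\hat\eta_Q$ extends smoothly to $M$. We choose $\hat\eta_Q$ linearly in $Q$. For any smooth lift $\psi$ and tangent vector $\xi$, the number $\frac12Q(\xi,\xi)$ is the real part of the ratio of $\hat\eta_Q(\xi)\,\partial_\xi\psi$ to $\psi$. So $Q$ also extends smoothly to $M$. The Lie deformations of $f$ are parametrized by
$$
\cZ=\{Q\in\cD:\ B^{-1}dB=\hat\eta_Q\ \mbox{ has trivial monodromy in } PSU(2,2)\}.
$$

\section{Closed surfaces possess no 2-parameter families of Lie deformations}

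\begin{theorem}\label{upper}
Let $M$ be a closed connected real analytic surface immersed in $S^3$, with finitely many umbilics, which is not a canal surface. Then $\cZ$ is a real analytic set of dimension at most one.
\end{theorem}

The deformed surfaces may be arbitrary smooth Legendre immersions. Passing to a double cover, we assume $M$ oriented.

We begin with some local facts. By (\ref{lin}), $(q^2X)_x=-q(pY_y+2p_yY)$, which is analytic in $x$. So $X$ is smooth and meromorphic, hence analytic, and the same holds for $Y$. As $M^\circ$ is connected, $Q$ is determined by its restriction to any open set.

Where $pq\ne0$, define $G,c_1,c_2$ by $qX_x+2q_xX=pqG$, $(\ln|p|)_{xy}=c_1pq$ and $(\ln|q|)_{xy}=c_2pq$. Then (\ref{lin}) gives
$$
pY_y+2p_yY=-pqG,\qquad (pG)_y=2c_2pqX,\qquad (qG)_x=-2c_1pqY .
$$
This is a closed linear system for $X,Y,G$. Its integrability condition is
$$
3(c_2-c_1)pqG+2qX\partial_xc_2+2pY\partial_yc_1=0 .
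$$
We recover the known facts \cite{F,MN} that $\dim\cD\le3$, and that equality forces $c_1=c_2=c={\rm const}$. The monodromy depends analytically on $Q$, so $\cZ$ is an analytic set.

Call a plane in $\cD$ {\it definite} if it has a basis with $\Delta\ge0$ and $\Delta\not\equiv0$. If $Y\equiv0$, then $(q^2X)_x=0$, so $X$ vanishes either nowhere or everywhere; similarly with $X,Y$ exchanged. Consequently,
\begin{equation}
\mbox{nonzero elements $X\,dx^2$ and $Y\,dy^2$ of $\cD$ span a definite plane.}
\label{split}
\end{equation}

\begin{lemma}\label{def}
Let $Q\in\cZ$ and let $\dot Q\ne0$ lie in a definite plane. Then the derivative of the monodromy at $Q$ in the direction $\dot Q$ is not zero.
\end{lemma}

\proof On the universal cover, let $B_s$ correspond to $Q+s\dot Q$, normalized at a base point. Put $\xi=\dot BB^{-1}$ at $s=0$, so that $d\xi=B\hat\eta_{\dot Q}B^{-1}$. If the derivative of the monodromy vanishes, $\xi$ is defined on $M$. Complete $\dot Q$ to a basis $\dot Q,\tilde Q$ of the plane. The form $B\hat\eta_{\tilde Q}B^{-1}$ is closed because (\ref{wedge}) is skew in its two arguments. By Stokes' theorem and (\ref{wedge}),
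$$
\int_{M^\circ}\Delta(\dot Q,\tilde Q)\,|(w,B\psi)|^2\,dx\wedge dy=0\qquad\mbox{for all } w\in{\bf C}^4,
$$
which is impossible. \qed

The next lemma is the usual recurrence argument for measured foliations.

\begin{lemma}\label{closed}
Let $Q\in\cD$, and let $v:M^\circ\to{\bf RP}^1$ be an analytic map constant on $x$-lines. Let $T$ be a compact arc of a $y$-line on which $Y\ne0$ and $v$ is injective. Then almost all $x$-lines meeting $T$ are closed curves.
\end{lemma}

\proof The transverse measure $|Y|^{1/2}|dy|$ is invariant under sliding along $x$-lines. It is bounded by a multiple of the arc length, because $Q$ is bounded and the net is orthogonal. Each $x$-line meets $T$ at most once. Hence the points of $T$ whose $x$-lines reach the $\varepsilon$-circles around the umbilics have measure $O(\varepsilon)$, and almost every $x$-line through $T$ stays in a compact part of $M^\circ$. It lies in a level set of $v$, which locally consists of finitely many segments. So it is compact. \qed

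\centerline{Proof of Theorem \ref{upper}:}

\noindent Only $\dim\cD=3$ and $\dim\cD=2$ need attention. If $\dim\cD=3$ it suffices to find a definite plane. Indeed, the tangent plane of a surface in $\cZ$ would meet it nontrivially, contrary to Lemma \ref{def}. In this case every local solution of (\ref{lin}) near a point with $pq\ne0$ comes from $\cD$.

We use the rule \cite{F} that a reparametrization $x\mapsto f(x)$, $y\mapsto g(y)$ changes $p,q$ into $pg'/f'^2$, $qf'/g'^2$.

\medskip
\noindent{\bf Case $\dim\cD=3$, $c=0$.} Locally we can achieve $p=p(x)$, $q=q(y)$. Then $dx^2$ and $dy^2$ solve (\ref{lin}), and (\ref{split}) applies to their continuations.

\medskip
\noindent{\bf Case $\dim\cD=3$, $c\ne0$.} Here $pq$ solves Liouville's equation, and $p/q$ is a product of a function of $x$ and a function of $y$. So in suitable local coordinates
$$
p=\frac{\kappa u'}{u-v},\qquad q=-\frac{\epsilon\kappa v'}{u-v},\qquad \epsilon=\pm1,\quad \epsilon\kappa^2=1/c,
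$$
where $u=u(x)$, $v=v(y)$. A basis of solutions of (\ref{lin}) is $X_j=u^j$, $Y_j=-\epsilon v^j$, $j=0,1,2$. Continue it to $M^\circ$. Then $u=X_1/X_0$ and $v=Y_1/Y_0$ become nonconstant analytic maps $M^\circ\to{\bf RP}^1$. The identities
\begin{equation}
X_0X_2=X_1^2,\qquad c\,q^2(X_2-2vX_1+v^2X_0)=-Y_0\,v'^2
\label{id}
\end{equation}
do not depend on coordinates, so they hold everywhere. The last expression depends on $y$ only, and is finite and nonzero for generic $y$. It follows that $u\ne v$ along a generic $x$-line, and that $X_0,X_1,X_2$ have no common zero.

Thus $X_0+X_2>0$, and we may fix $x$, up to sign and translation, by $X_0+X_2=1$. This makes $x$ an analytic function on the universal cover of $M^\circ$. Let $\gamma$ be a closed $x$-line. Then $x$ maps a lift of $\gamma$ diffeomorphically onto ${\bf R}$. Near this lift $u=\varphi(x)$, where $\varphi:{\bf R}\to{\bf RP}^1$ is analytic with image $u(\gamma)$. By analyticity $u=\varphi(x)$ on the whole cover. Hence $u(M^\circ)=u(\gamma)$ for every closed $x$-line $\gamma$.

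By Lemma \ref{closed}, the values of $v$ on generic closed $x$-lines are dense in $v(M^\circ)$. None of them belongs to $u(M^\circ)$. So $u(M^\circ)$ is a proper arc whose interior misses $v(M^\circ)$. A change of basis in $\cD$ subjects $u$ and $v$ to any prescribed common M\"obius transformation, and we can arrange $u\in[0,\infty]$, $v\in[-\infty,0]$. Now $X_0$ does not change sign, by (\ref{id}) and $X_0+X_2>0$, and by symmetry neither does $Y_0$. Therefore $X_0Y_1-Y_0X_1=X_0Y_0(v-u)$ has constant sign, and we have a definite plane.

\medskip
\noindent{\bf Case $\dim\cD=2$.} Suppose $\dim\cZ=2$, so that $\cZ=\cD$. Let $Q,\tilde Q$ be a basis. By (\ref{split}) and Lemma \ref{def}, at least one of the pairs $X,\tilde X$ and $Y,\tilde Y$ is linearly independent. Say $v=\tilde Y/Y$ is not constant. Then $\Delta\not\equiv0$: otherwise $X=\tilde X=0$, whence $(p^2Y)_y=(p^2\tilde Y)_y=0$ and $v$ is constant.

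Lemma \ref{closed} provides a closed $x$-line $\gamma$ through a point where $Y$, $v'$ and $\Delta$ are nonzero. Replace $Q$ by $\tilde Q-v(\gamma)Q$. Then on $\gamma$ we have $Y=0$, while $X$ has finitely many zeros. Near $\gamma$ take $y=\pm v$ and a periodic coordinate $x$. For a scalar solution of (\ref{sys}) deformed by $tQ$, the vector $w=(\psi,\psi_y)$ satisfies on $\gamma$ an equation
$$
w''=A_1w'+A_0w+\tfrac12\,tXw .
$$
The periodic matrices $A_0,A_1$ do not depend on $t$, because $Y=0$ on $\gamma$. The fourth power of the monodromy matrix is the identity for all real $t$, hence for all complex $t$.

Take $t=i\tau$ with $\tau\to+\infty$, and solutions $w_\tau$ of unit $L^2$ norm on the fourfold cover of $\gamma$. Multiplying by $\bar w_\tau$, integrating and taking real parts gives $\|w_\tau'\|^2\le C\|w_\tau'\|+C$. So a subsequence converges in $L^2$ to some $w$ of unit norm. Dividing the equation by $\tau$ and passing to the limit gives $Xw=0$. Thus $w=0$, a contradiction. \qed

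\noindent{\bf Remark 1.} Canal surfaces must be excluded. On a spheroid $q=0$, and every $X(x)\,dx^2$ supported away from the poles belongs to $\cD$. Here $\cZ=\cD$ by simple connectivity, so $\cZ$ is infinite-dimensional.

\section{Flexible surfaces of arbitrary positive genus}

\begin{theorem}\label{exist}
For every $g\ge1$ there is an analytic 1-parameter family of real analytic embeddings in $E^3$ of the closed orientable surface of genus $g$, all of which are Lie deformations of one another. They are not canal surfaces. They have no umbilics if $g=1$ and four if $g\ge2$. Each is Lie equivalent to only finitely many of the others, even if reparametrizations are allowed.
\end{theorem}

The proof occupies the rest of the paper. We work in $S^3$ and project stereographically at the end. The surfaces are closed up by reflections, an idea taken from the theory of minimal surfaces \cite{L,KPS}.

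Call the line $x=x_0$ a {\it mirror} if $p$ is odd and $q,V,W$ are even in $x-x_0$. Then $\bar\psi(2x_0-x,y)$ also solves (\ref{sys}), so $\psi(2x_0-x,y)=J\psi(x,y)$ with $J$ constant and antilinear. The map $R=\Lambda^2J$ takes $\cU,\cV$ at $(x,y)$ to $\cU,\cV$ at $(2x_0-x,y)$. On the mirror it fixes $\cU,\cU_y,\cU_{yy},\cV,\cV_{xx}$ and reverses $\cV_x$. Hence $\cV_x$ is a constant unit vector along the mirror, and $R$ is the reflection of ${\bf R}^{4,2}$ in this vector. Likewise a mirror $y=y_0$, where $q$ is odd and $p,V,W$ are even, gives the reflection in $\cU_y$.

Suppose that the sides $x=0$, $y=0$, $x=K$, $y=K$ of a square are mirrors. Denote their vectors by $\bn_1,\dots,\bn_4$ and their reflections by $R_1,\dots,R_4$. Two sides meeting at a nonsingular corner have orthogonal vectors, since $(\cU_y,\cV_x)=0$. Put
$$
\Phi=\bigl((\bn_1,\bn_3),\,(\bn_2,\bn_4)\bigr).
$$
In a family of potentials we keep the null tetrad at the centre of the square fixed, so the $\bn_j$ depend analytically on the parameters.

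\medskip
\noindent{\bf Case $g=1$.} We take a trigonometric member of the class $c=0$ of \cite{F}:
$$
\begin{array}{ll}
p=\varepsilon\sin2x,\quad& V=t_1+t_0\cos2x+\frac12\varepsilon^2\cos^22x-\varepsilon^2\cos2x\cos2y,\\[1mm]
q=\varepsilon\sin2y,& W=t_2-t_0\cos2y+\frac12\varepsilon^2\cos^22y-\varepsilon^2\cos2x\cos2y .
\end{array}
$$
It satisfies (\ref{GC}), and the square with $K=\pi/2$ is bounded by mirrors. For $\varepsilon=t_0=0$ we have $\cV_{xxx}=2t_1\cV_x$ and $\cU_{yyy}=2t_2\,\cU_y$. Hence
$$
\Phi=\left(\cos\left(\tfrac\pi2\sqrt{-2t_1}\right),\ \cos\left(\tfrac\pi2\sqrt{-2t_2}\right)\right).
$$
At $t_1=t_2=-\frac12$ the surface is Lie equivalent to the Clifford torus, covered once by ${\bf R}^2/2\pi{\bf Z}^2$. There $\Phi=0$ and its Jacobian in $t_1,t_2$ is nonzero.

So $\Phi=0$ defines $t_1,t_2$ as analytic functions of small $\varepsilon,t_0$. For these values the $\bn_j$ are orthonormal, so $(R_1R_3)^2=(R_2R_4)^2=1$ and the surface is $2\pi$-periodic in $x$ and $y$. It is close to the Clifford torus, hence embedded. Fixing a small $\varepsilon\ne0$ and varying $t_0$ gives the family.

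\medskip
\noindent{\bf Case $g\ge2$.} Put $n=g+1$, $\nu=1/n$ and $\kappa=\frac12-\nu$. Let ${\rm sl}$ be the lemniscatic sine, ${\rm sl}'^2=1-{\rm sl}^4$, and let $K$ be the least positive number with ${\rm sl}\,K=1$. Set
$$
u={\rm sl}^2x,\qquad v=-{\rm sl}^2y,\qquad \delta=u-v,\qquad \omega=\kappa\ln\delta .
$$
For a real polynomial $P$ of degree at most two, define
\begin{equation}
p=\omega_x,\quad q=\omega_y,\quad V=\tfrac12p^2-\kappa p_x+P(u),\quad W=\tfrac12q^2-\kappa q_y-P(v).
\label{pot}
\end{equation}
Using $u'^2=4u(1-u^2)$ we find $p_y=q_x=-pq/\kappa$ and $\omega_{xx}+\omega_{yy}=-2\kappa\delta$. The first relation gives the last two equations (\ref{GC}). For $P=0$ it also gives $2Vq_x+qV_x=\kappa^2q_{xxx}$ and $2Wp_y+pW_y=\kappa^2p_{yyy}$. The second relation gives $p_{yyy}+q_{xxx}=0$. Since $P(u)dx^2-P(v)dy^2$ solves (\ref{lin}), equations (\ref{GC}) hold for all $P$.

These potentials are a Lie analogue of a projective family described in \cite[section 3]{F2}, following Finikov. The sides of $[0,K]^2$ are mirrors, and the only singular corner is $(0,0)$.

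Let $\zeta=x+iy$, $\nabla=\partial_\zeta+\frac12\omega_\zeta$ and $\bar\nabla=\partial_{\bar\zeta}-\frac12\omega_{\bar\zeta}$. The sum and the difference of equations (\ref{sys}) become
\begin{equation}
\begin{array}{rcl}
8\,\bar\nabla\nabla\psi&=&\left[P(u)-P(v)-2\kappa(1-\kappa)\delta\right]\psi,\\[1mm]
4\left[(\nabla-2\omega_\zeta)\nabla+(\bar\nabla+2\omega_{\bar\zeta})\bar\nabla\right]\psi&=&\left[P(u)+P(v)+6\kappa^2(u+v)\right]\psi .
\end{array}
\label{cx}
\end{equation}
Put $Z={\rm sl}^2(\zeta/2)$ and $N=1+|Z|^2$. Then $Z'^2=Z(1-Z^2)$, and Euler's addition formula for ${\rm sl}$ gives
\begin{equation}
\delta=\frac{4|Z'|^2}{N^2},\qquad u+v=\frac{2(Z+\bar Z)(1-|Z|^2)}{N^2}.
\label{euler}
\end{equation}
So $\delta|d\zeta|^2$ is the metric of the unit sphere. The first equation (\ref{cx}) describes a Dirac monopole with a quadratic potential; the monopole in \cite{F} has $\kappa=1$.

The function $Z$ maps $[0,2K]^2$ onto the upper half-plane, with the corners going to $0,1,\infty,-1$. Let $M$ be the compact Riemann surface
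$$
\tau^n=Z/(Z^2-1).
$$
It has genus $g$ and is tiled by $8n$ copies of $[0,K]^2$. The system (\ref{sys}), (\ref{pot}) is defined on $M$ away from the four branch points. The following is proved in Appendix A.

\begin{lemma}\label{branch}
For every $P$, the map $[\psi]$ extends over each branch point as an analytic Legendre immersion with an umbilic there. The map $B_0$ relating the frames of two values of $P$ extends too. Both extensions are analytic in $P$.
\end{lemma}

For one value of $P$ the system can be solved explicitly. The function $\psi_0=(\bar Z'/Z')^{\kappa/2}\bar Z^\nu N^{-1/2}$ satisfies
$$
\nabla\psi_0=-(1-\nu)\frac{Z'\bar Z}{N}\,\psi_0,\qquad \bar\nabla\psi_0=\nu\frac{\bar Z'}{\bar ZN}\,\psi_0 .
$$
One more differentiation, with $2Z''=1-3Z^2$, gives $\bar\nabla\nabla\psi_0=-\frac14(1-\nu^2)\delta\psi_0$ and
$$
\begin{array}{l}
(\nabla-2\omega_\zeta)\nabla\psi_0=\nu(1-\nu)N^{-2}(3Z^2\bar Z+2Z\bar Z^2-\bar Z)\,\psi_0,\\[1mm]
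(\bar\nabla+2\omega_{\bar\zeta})\bar\nabla\psi_0=\nu(1-\nu)N^{-2}(Z\bar Z^2-2\bar Z-3Z)\,\psi_0 .
\end{array}
$$
By (\ref{euler}) the sum of these two expressions is $-\frac32\nu(1-\nu)(u+v)\psi_0$. Hence $\psi_0$ solves (\ref{cx}) for
$$
P_*(u)=-\tfrac32\,u .
$$

Since $P_*$ is odd, the rotation of $[0,2K]^2$ through a right angle preserves the system. Write $Z=b/a$ and $\bs=(a,b)$. The rotation is induced by
$$
T\bs=(c,d)=(a+b,\ b-a)/\sqrt2 .
$$
Moreover, $\psi_0$ is $a^{1-\nu}\bar b^\nu$ times a factor depending only on $|\bs|$ and $ab'-a'b$, both of which are $T$-invariant. Applying the powers of $T$, we obtain four solutions, and
\begin{equation}
[\psi]=[A:C],\quad A=\Gamma(\bs),\quad C=T^{-1}\Gamma(T\bs),\quad \Gamma(a,b)=(a^{1-\nu}\bar b^\nu,\ b^{1-\nu}\bar a^\nu).
\label{expl}
\end{equation}
A loop around a branch point of the $Z$-sphere multiplies $A$ relative to $C$ by $e^{\pm2\pi i/n}$, with one sign at $0,\infty$ and the other at $\pm1$. This shows that the four solutions are independent and that $[\psi]$ is single-valued on $M$.

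Take the Hermitian form $i\det(A,\bar A)-i\det(C,\bar C)$. We have
$$
\det(\Gamma,\bar\Gamma)=\det(\bs,\bar\bs),\qquad
\det(d\Gamma,\bar\Gamma)=(1-\nu)\det(d\bs,\bar\bs)+\nu\det(\bs,d\bar\bs),
$$
and the right-hand sides are $T$-invariant. So $[\psi]$ is Legendre. By (\ref{sys}), $\psi_x$ and $\psi_y$ are null and $\det(\psi,\psi_x,\psi_y,\psi_{xy})$ is constant. Hence $(\psi_x,\psi_y)$ is constant, and $\psi$ is normalized after rescaling it and the form by constants. The following is proved in Appendix B.

\begin{lemma}\label{emb}
The map (\ref{expl}) is the contact lift of an embedding $M\to S^3$. The reflections of $M$ in the four sides of $[0,K]^2$ are induced by reflections of ${\bf R}^4$ in four linearly independent vectors.
\end{lemma}

These reflections fix the normal along the respective sides, so they act on the curvature spheres as the $R_j$ do. A linear map having all $\cU$ and $\cV$ as eigenvectors is scalar, because $\cU_x=p\cV$ and these vectors span ${\bf R}^{4,2}$. So the four reflections are the $R_j(P_*)$, and the vectors $\bn_j(P)$ are independent for $P$ near $P_*$.

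The monodromy along a loop in $M^\circ$ is a word in the $R_j(P)$, the same word for all $P$. By Lemma \ref{branch}, $(R_1R_2)^n=\pm1$. So $(\bn_1,\bn_2)$ takes finitely many values and is constant. Thus the Gram matrix of the $\bn_j(P)$ is determined by $\Phi(P)$. If $P$ is near $P_*$ and $\Phi(P)=\Phi(P_*)$, then by Witt's theorem the $R_j(P)$ are simultaneously conjugate to the $R_j(P_*)$. In that case the monodromy on $M$ is trivial.

We claim that $\Phi:{\bf R}^3\to{\bf R}^2$ has rank two at $P_*$. If $d\Phi(\dot P)=0$, then $\dot\bn_j=\xi\bn_j$ for a single $\xi\in so(4,2)$, so the derivative of the monodromy vanishes. By Lemma \ref{branch}, the forms $dx^2-dy^2$ and $u\,dx^2-v\,dy^2$ belong to $\cD$. They span a definite plane, since $\Delta=\delta$. By Lemma \ref{def} the kernel of $d\Phi$ meets this plane trivially, which proves the claim.

Hence $\Phi(P)=\Phi(P_*)$ is an analytic curve through $P_*$. It gives an analytic family of closed Lie deformations of (\ref{expl}). Their projections to $S^3$ remain embedded for $P$ near $P_*$.

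\medskip
It remains to check the last assertion of the theorem. A Lie equivalence between two members of a family induces a diffeomorphism of $M$ preserving the net and the invariants $p,q$, up to sign and order. It permutes the finitely many squares into which $pq=0$ divides $M$. Suppose it preserves each square and each side, so that it has the form $(f(x),g(y))$. For the tori, the transformation rule for $p,q$ forces $f',g'$ to be constant. In higher genus the map preserves $du\,dv/(u-v)^2$, so it acts on $u,v$ by one M\"obius transformation fixing $-1,0,1$. In both cases it is the identity.

So there are only finitely many such diffeomorphisms. Each carries the potentials $V,W$ of a given member to those of at most one member. \qed

\section{Appendix A: the frame at a branch point}

Here we prove Lemma \ref{branch}. The potentials are $2K$-periodic, so it suffices to treat $\zeta=0$. A holomorphic coordinate $z$ on $M$ is given by $\zeta=\frac2nz^{n/2}$. Put $m=d\zeta/dz$, so that $m^2=z^{n-2}$. Call a function regular if it is real analytic at $z=0$, and let $I$ be the ideal of regular functions generated by $(z\bar z)^{n-1}$.

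By (\ref{euler}), $u+v$ is regular and $\delta$ is $|z|^n$ times a positive regular function. Therefore $P(u)+P(v)$ and $(P(u)-P(v))/\delta$ are regular. Since $2\kappa n=n-2$, we have $2\omega=\ln|m|^2+\theta$ with $\theta$ regular, and $\theta_{z\bar z}=-\kappa|m|^2\delta\in I$.

The substitution $\psi=(\bar m/m)^{1/4}\phi_0$ turns $m\nabla$ and $\bar m\bar\nabla$ into
$$
D=\partial_z+\tfrac14\theta_z,\qquad \bar D=\partial_{\bar z}-\tfrac14\theta_{\bar z},\qquad [D,\bar D]\in I .
$$
Introduce
$$
\phi_1=\bar D\phi_0,\qquad \phi_2=z^{2-n}D\phi_0,\qquad \phi_3=(D-\theta_z)\phi_2 .
$$
These definitions express $\bar D\phi_0$, $D\phi_0$ and $D\phi_2$ through the $\phi_j$ with regular coefficients. Equations (\ref{cx}) give
$$
D\phi_1=\alpha_1\phi_0,\qquad \bar D\phi_2=z^{2-n}\alpha_2\phi_0,\qquad (\bar D+\theta_{\bar z})\phi_1=\bar z^{n-2}(b\phi_0-\phi_3),
$$
with $\alpha_1,\alpha_2\in I$ and $b$ regular. Cross-differentiation yields
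$$
\begin{array}{l}
\bar D\phi_3=(D-\theta_z)(z^{2-n}\alpha_2\phi_0)+\alpha_3\phi_2,\\[1mm]
D\phi_3=D(b\phi_0)-\bar z^{2-n}\left[(\bar D+\theta_{\bar z})(\alpha_1\phi_0)+\alpha_4\phi_1\right],
\end{array}
$$
with $\alpha_3,\alpha_4\in I$. Elements of $I$ and their $\bar z$-derivatives are divisible by $\bar z^{n-2}$, so all coefficients are regular.

Thus the frame $\phi_0,\dots,\phi_3$ satisfies a compatible linear system which is analytic in $z$ and $P$. It extends to $z=0$ as an analytic frame. There $d\phi_0\equiv\phi_1d\bar z\pmod{\phi_0}$. So $[\phi_0]$ is an immersion tangent to a complex line, that is, it has an umbilic.

Finally, by (\ref{sys}), the regular frame
$$
\phi_0,\quad\phi_1,\quad\phi_2,\quad\phi_3-\tfrac18\bigl(P(u)+P(v)\bigr)\phi_0
$$
is expressed through $\psi,\psi_x,\psi_y,\psi_{xy}$ with coefficients independent of $P$. Hence $B_0$ maps this frame for one value of $P$ to the same frame for the other, and is regular. \qed

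\section{Appendix B: the explicit surface is embedded}

Here we prove Lemma \ref{emb}. In the coordinates $(A,C)$ of (\ref{expl}), the space ${\bf R}^{4,2}$ consists of pairs $(w,S)$, with $w\in{\bf C}$ and $S$ a real $2\times2$ matrix. The quadratic form is $|w|^2-\det S$. A null vector represents the line
$$
\bar wC=SA,\qquad wA=({\rm adj}\,S)\,C .
$$
As point spheres we take those with $S$ symmetric. In terms of the Pauli matrices, $S=1+\beta_1\sigma_1+\beta_3\sigma_3$ with $|w|^2+\beta_1^2+\beta_3^2=1$. Solving for $w$ and $\beta=(\beta_1,\beta_3)$ gives the projection $\cN\to S^3$:
$$
w=\frac{2A^\dagger C}{|A|^2+|C|^2},\qquad \beta_j=\frac{C^\dagger\sigma_jC-A^\dagger\sigma_jA}{|A|^2+|C|^2}.
$$

Normalize $|\bs|=1$, and let $r_j=\bs^\dagger\sigma_j\bs$ be the Cartesian coordinates on the $Z$-sphere. The branch points are $r_1=\pm1$ and $r_3=\pm1$, and the upper half-plane is $r_2>0$. For $j=1,3$ put $r_j=\tanh\xi_j$ and $t_j=\tanh\nu\xi_j$. Then
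$$
A=e^{-i\nu\arg(ab)}e^{-\nu\xi_3\sigma_3}\bs,\qquad C=e^{-i\nu\arg(cd)}e^{-\nu\xi_1\sigma_1}\bs,\qquad 4ab\,\overline{cd}=-(r_1r_3+ir_2).
$$
Consequently, up to an additive constant in $\arg w$, which we drop,
\begin{equation}
\beta=\frac{(-h(\xi_1),\ h(\xi_3))}{e(\xi_1)+e(\xi_3)},\qquad
e(\xi)=\frac{\cosh2\kappa\xi}{\cosh\xi},\quad h(\xi)=\frac{\sinh\xi-\sinh2\kappa\xi}{\cosh\xi},
\label{beta}
\end{equation}
\begin{equation}
\arg w=\nu\arg(r_1r_3+ir_2)+\arg(1-r_1t_1-r_3t_3+ir_2t_1t_3).
\label{arg}
\end{equation}

\medskip
\noindent (a) {\it The map $\beta$ is injective on the closed disc $r_1^2+r_3^2\le1$, and is a local diffeomorphism away from the branch points.}

Since $0<2\kappa<1$, the function $e$ is even and decreases with $|\xi|$. The function $h$ is odd with $h'>0$. Indeed, $h'\cosh^2\xi$ equals $1-2\kappa$ at $0$ and has derivative $(1-4\kappa^2)\sinh2\kappa\xi\cosh\xi$.

Let $E$ be the denominator of $\beta$ in (\ref{beta}), and consider two points with the same $\beta$. If $E$ were larger at the second point, then $|\xi_1|$ and $|\xi_3|$ would be no smaller there, so $E$ would be no larger. Hence $E$ agrees at the two points, and so do $\xi_1,\xi_3$. The Jacobian is, up to sign,
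$$
E^{-3}\left(Eh_1'h_3'-h_1e_1'h_3'-h_3e_3'h_1'\right)>0,
$$
where the subscripts indicate the arguments $\xi_1,\xi_3$.

\medskip
\noindent (b) {\it For $r_2>0$ we have $0<\arg w<\pi\nu$.}

Let $k_j=1/\cosh\xi_j$. Then $k_1^2+k_3^2=1+r_2^2$ and $k_1^2k_3^2=r_2^2+r_1^2r_3^2$. From $r_jt_j\le\tanh\xi_j\tanh(\xi_j/2)=1-k_j$ we get
$$
1-r_1t_1-r_3t_3\ \ge\ k_1+k_3-1=\frac{2k_1k_3+r_2^2}{k_1+k_3+1}\ \ge\ \tfrac23k_1k_3\ \ge\ \tfrac23r_2 .
$$
In particular $w\ne0$ away from the branch points. Also $|t_1t_3|\le\nu^2|\sinh\xi_1\sinh\xi_3|\le\nu^2$. So the second term of (\ref{arg}) has the sign of $r_1r_3$, and its modulus is at most $\frac32\nu^2<\frac12\pi\nu$. The first term lies in $(0,\frac12\pi\nu]$ if $r_1r_3\ge0$, and in $[\frac12\pi\nu,\pi\nu)$ if $r_1r_3\le0$. This proves (b).

\medskip
On the equator $r_2=0$, formula (\ref{arg}) gives $\arg w=0$ where $r_1r_3>0$, and $\arg w=\pi\nu$ where $r_1r_3<0$. Reflection across these arcs acts by $w\mapsto\bar w$ and $w\mapsto e^{2\pi i\nu}\bar w$ respectively, and preserves $\beta$. So the $2n$ hemispheres of $M$ are mapped to the $2n$ sectors of angle $\pi/n$ in $w$, adjacent hemispheres going to adjacent sectors. Together with (a), this shows that the projection is injective.

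By (a) the projection is an immersion off the equator. On the open arcs of the equator the kernel of $d\beta$ is spanned by $\partial/\partial r_2$, and both terms of (\ref{arg}) have $r_2$-derivatives with the sign of $r_1r_3$. At $Z=0$ we have $w={\rm const}\cdot Z^\nu+O(|Z|^{2\nu})$ with a nonzero constant, and $Z^\nu$ is a coordinate on $M$. The other branch points are symmetric to this one. So the projection is an embedding.

Finally, the reflections in the sides $x=K$ and $y=K$ are $r_1\leftrightarrow r_3$ and $r_1\leftrightarrow-r_3$. They preserve $w$ and act by $(\beta_1,\beta_3)\mapsto\mp(\beta_3,\beta_1)$. With the two reflections of $w$ above, these are reflections in four linearly independent vectors. \qed

\end{document}
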